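# A short proof that many-one degrees of multivalued functions form a distributive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that the degrees of a many-one category extension form a distributive lattice. We give a one-page proof under weaker hypotheses, including his formulas for joins and meets and his infinite distributive law. Joins and distributivity both follow from one gluing lemma: the degree of a problem is the join of the degrees of its restrictions to the summands of its input space. We also show that the original axioms, read literally, allow only one degree, which gives a second and even shorter proof of the literal statement. The main proof does not use this collapse, and it applies to Weihrauch and polynomial-time reducibility.

## 1. Introduction

### Known results

The Weihrauch degrees form a distributive lattice, by work of Brattka and Gherardi [3] and Pauly [6]. Pauly [7] then proved an abstract version for *many-one category extensions*, or *moces*. It says that coproducts give joins, that an operation $\oplus$ gives binary meets, and that binary meets distribute over these joins, including the infinite ones. This is Theorem 18 with Lemmas 19, 21 and 22, in the numbering of the arXiv version.

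There are later treatments in other settings:

- Bauer [1] shows that the instance degrees in a topos form a frame.
- Trotta, Valenti and de Paiva [10] describe reducibilities by doctrines built from partial combinatory algebras.
- Pradic and Price [8] obtain the lattice operations from containers over a lextensive category.
- Ben-David and Ebtehaj [2] record the case of polynomial-time verifiable search problems.

These use structure that a moce is not assumed to have, such as pullbacks, an internal logic or elements. To my knowledge, Pauly's is the only previous proof of the general theorem.

### What is new

The lattice operations and the transitivity argument are those of [7]. The rest of the proof is simplified as follows.

| Step | Proof in [7] | Proof here |
|---|---|---|
| Joins | Two reductions $\coprod f_i\le\coprod g\le g$, using iterated distributivity isomorphisms and Propositions 8 and 10 | A gluing lemma, proved by one displayed equation |
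| Meets | A calculation followed by a normalisation of the witnesses, using a special axiom (Definition 3, condition 4) | One calculation; a different restriction of the query makes the axiom unnecessary |
| Distributivity | A separate calculation with infima, using Proposition 9 | The gluing lemma again, with no new witnesses |

We also weaken a second axiom. In [7] the diagonal is natural with respect to all morphisms, whereas we require this only for the morphisms that witness reductions. Section 5 shows that the stronger axiom forces all degrees to coincide. I have not seen this collapse noted before.

Section 3 contains the proof. Section 4 checks that its hypotheses hold in every moce and for actual multivalued functions. No result of [7] is used.

## 2. Setting and statement

Let $\mathcal P$ be a category, whose morphisms we think of as problems. Let $\mathcal S$ be a subcategory with the same objects. We write composition as juxtaposition and identities as $1$.

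Fix a cardinal $\alpha\ge2$. A *family* has at most $\alpha$ members. The empty family may be admitted or excluded, provided the same is done in hypotheses and conclusion.

We make four assumptions.

**(P) Pairing.** There is a bifunctor $\times$ on $\mathcal P$, with diagonals $\Delta$, projections $\pi_1,\pi_2$ and maps $a:(A\times B)\times C\to A\times(B\times C)$. Put
$$\langle f,g\rangle=(f\times g)\Delta,\qquad \bar f=\pi_1\langle1,f\rangle .$$
The map $\bar f$ is the *domain* of $f$: think of the identity restricted to the inputs on which $f$ is defined. The subcategory $\mathcal S$ is closed under $\times$ and contains $\Delta,\pi_1,\pi_2,a$ and all domains. The following standard identities hold:
$$\langle\pi_1,\pi_2\rangle=1,\qquad \langle f,g\rangle s=\langle fs,gs\rangle\quad\text{for }s\in\mathcal S, \tag{1}$$
$$a\langle\langle f,g\rangle,h\rangle=\langle f,\langle g,h\rangle\rangle, \tag{2}$$
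$$\pi_1\langle f,g\rangle=f\bar g,\qquad \pi_2\langle f,g\rangle=g\bar f, \tag{3}$$
$$f\bar f=f,\qquad \overline{\langle f,g\rangle}=\bar f\,\bar g=\bar g\,\bar f,\qquad \bar f\;\overline{gf}=\overline{gf}. \tag{4}$$

**(O) Order.** Each hom-set of $\mathcal P$ has a preorder $\preceq$ with binary meets $\wedge$. Composition and $\times$ are monotone and preserve binary meets in each argument. We write $\approx$ for the equivalence induced by $\preceq$.

**(C) Coproducts.** Call a family $(j_i:X_i\to X)$ of $\mathcal S$-maps a *sum* if it is a coproduct both in $\mathcal P$ and in $\mathcal S$. Every family of objects has a sum. If $(j_i)$ is a sum, then so are $(1_A\times j_i)$ and $(j_i\times1_A)$ for every $A$, and
$$fj_i\preceq gj_i\ \text{ for all } i\quad\Longrightarrow\quad f\preceq g. \tag{5}$$

**(T) Total connectedness.** For all objects $A,B$ there is an $\mathcal S$-map $A\to B$.

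Following [7], define *many-one reducibility* by
$$f\le g\quad\Longleftrightarrow\quad f\preceq H\langle1,gK\rangle\ \text{ for some }H,K\in\mathcal S .$$
Thus $K$ computes a query to $g$, and $H$ computes the output from the input and the answer. Lemma 1 below shows that $\le$ is a preorder. We write $\deg f$ for the equivalence class of $f$.

For $f_i:A_i\to B_i$, with a sum $\iota_i:B_i\to B_1+B_2$, put
$$f_1\oplus f_2=(\iota_1\pi_1\wedge\iota_2\pi_2)(f_1\times f_2).$$
This problem receives two questions and answers either one.

**Theorem.** *Under (P), (O), (C) and (T), and in particular in every $\alpha$-moce, the degrees form a distributive lattice. For all $f,g$ and every family $(g_i)$:*

1. $\deg f\wedge\deg g=\deg(f\oplus g)$;
2. $\bigvee_i\deg g_i=\deg\coprod_i g_i$;
3. $\deg f\wedge\bigvee_i\deg g_i=\bigvee_i(\deg f\wedge\deg g_i)$.

## 3. Proof

We freely use $(p\times q)\langle f,g\rangle=\langle pf,qg\rangle$, which is functoriality, and $\bar1=1$, which follows from (4). By (O), pairing is monotone and preserves meets in each argument. In particular $f\mapsto\bar f$ is monotone.

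Since $HgK=H\pi_2\langle1,gK\rangle$ and $H\langle M,gK\rangle=H(M\times1)\langle1,gK\rangle$, we have the following rule for $H,K,M\in\mathcal S$:
$$f\preceq HgK\quad\text{or}\quad f\preceq H\langle M,gK\rangle\qquad\Longrightarrow\qquad f\le g. \tag{R}$$

**Lemma 1.** *The relation $\le$ is a preorder.*

*Proof.* Reflexivity follows from (R). Suppose $f\preceq F\langle1,gG\rangle$ and $g\preceq H\langle1,hK\rangle$ with $F,G,H,K\in\mathcal S$. By (1) and (2),
$$f\preceq F\langle1,H\langle G,hKG\rangle\rangle=F(1\times H)\,a\,\langle\langle1,G\rangle,hKG\rangle .$$
So $f\le h$ by (R). ∎

**Lemma 2 (gluing).** *If $(j_i:X_i\to X)$ is a sum and $h:X\to Y$, then $\deg h=\bigvee_i\deg(hj_i)$.*

*Proof.* By (R), $hj_i\le h$ for all $i$. Let $g:A\to B$ be any upper bound, say $hj_i\preceq H_i\langle1,gK_i\rangle$ with $H_i,K_i\in\mathcal S$. Since $(j_i)$ and $(j_i\times1_B)$ are sums, there are $K,H\in\mathcal S$ with $Kj_i=K_i$ and $H(j_i\times1)=H_i$. By (1),
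$$H\langle1,gK\rangle j_i=H\langle j_i,gK_i\rangle=H_i\langle1,gK_i\rangle\succeq hj_i .$$
So $h\le g$ by (5). ∎

**Proof of part 1 (meets).** By (1) and (3),
$$f_1\oplus f_2\preceq\iota_1\pi_1\langle f_1\pi_1,f_2\pi_2\rangle=\iota_1f_1\pi_1\overline{f_2\pi_2}.$$
So $f_1\oplus f_2\le f_1$ by (R), and likewise $f_1\oplus f_2\le f_2$.

Now let $h$ be a common lower bound. For $i=1,2$ choose $H_i,K_i\in\mathcal S$ with
$$h\preceq u_i:=H_i\langle1,v_i\rangle,\qquad\text{where } v_i=f_iK_i .$$
Let $e=\bar u_1\bar u_2\in\mathcal S$, the domain on which both reductions are defined. By (4) we have $\overline{\langle1,v_i\rangle}=\bar v_i$, hence $\bar v_i\bar u_i=\bar u_i$, and hence $\bar v_ie=e$. Put $K=\langle K_1,K_2\rangle e$. Then (3) gives
$$\pi_i(f_1\times f_2)K=\pi_i\langle v_1,v_2\rangle e=v_ie .$$
By (C) there is $H\in\mathcal S$ with $H(1\times\iota_i)=H_i$. Using (O), (1) and $\bar h\preceq\bar u_i$, we obtain
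$$\begin{aligned}
H\langle e,(f_1\oplus f_2)K\rangle
&\approx H\langle e,\iota_1v_1e\rangle\wedge H\langle e,\iota_2v_2e\rangle\\
&= u_1e\wedge u_2e\ \succeq\ h\,\bar h\,\bar h=h .
\end{aligned}$$
So $h\le f_1\oplus f_2$ by (R).

**Proof of part 2 (joins).** Let $g=\coprod_i g_i$. Thus $gj_i=\iota_ig_i$, where $(j_i)$ and $(\iota_i)$ are sums of the sources and of the targets. Each $\iota_i$ has a left inverse in $\mathcal S$: take the identity on the $i$-th summand, and use (T) on the others. So $\deg(gj_i)=\deg g_i$ by (R), and Lemma 2 gives the claim.

**Proof of part 3 (distributivity).** With the same $g$, functoriality gives $(f\oplus g)(1\times j_i)=f\oplus(gj_i)$. Apply Lemma 2 to the sum $(1\times j_i)$ and use part 1:
$$\deg f\wedge\deg g=\deg(f\oplus g)=\bigvee_i\deg\bigl(f\oplus(gj_i)\bigr)=\bigvee_i(\deg f\wedge\deg g_i).$$
This proves the theorem. ∎

## 4. The hypotheses hold

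### 4.1 In every moce

An $\alpha$-moce [7, Definitions 2, 3, 5, 6, 11 and 12] has the following ingredients.

- A p-category $\mathcal P$, and a totally connected wide sub-p-category $\mathcal S$ containing all domains.
- Coproducts of size up to $\alpha$, under which $\mathcal S$ is closed. Thus injections, codiagonals $\nabla$ and coproducts of $\mathcal S$-maps lie in $\mathcal S$.
- Canonical distributivity isomorphisms $A\times\coprod B_i\to\coprod(A\times B_i)$ in $\mathcal S$.
- Preorders with binary meets on the hom-sets. These are compatible with composition (conditions 1 and 5 of Definition 3), with $\times$ (conditions 2 and 6) and with coproducts (conditions 3 and 7). They also satisfy a further condition 4 on domains.

Assumption (T) is given. Assumption (O) consists of conditions 1, 2, 5 and 6, together with the symmetry of $\times$.

For (C), the given coproducts $(\iota_i)$ are sums, and any other sum of the same objects differs by an isomorphism in $\mathcal S$. The inverse of the distributivity isomorphism is the copairing of the maps $1\times\iota_i$, so it also lies in $\mathcal S$. Hence $(1\times\iota_i)$ is a sum, and by symmetry so is $(\iota_i\times1)$. Since $f=\nabla\coprod_i(f\iota_i)$, conditions 1 and 3 give (5). Conditions 4 and 7 are not needed.

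Identities (1)–(4) belong to the standard calculus of p-categories [9, 4]. We derive them for completeness. In a p-category:

- $\Delta$ is natural, and $\pi_i$ is natural in its $i$-th variable;
- $\pi_i\Delta=1$, $\langle\pi_1,\pi_2\rangle=1$, $\pi_1(1\times\pi_i)=\pi_1$ and $\pi_2(\pi_i\times1)=\pi_2$;
- the symmetry $\tau=\langle\pi_2,\pi_1\rangle$ and the associator $a=\langle\pi_1\pi_1,\pi_2\times1\rangle$ are natural.

Naturality of $\Delta$ gives the second half of (1). Naturality of $\pi_1$ gives the first half of (3), and so $f\bar f=\pi_1\Delta f=f$.

From $\pi_1(1\times\pi_i)=\pi_1$ we get $\overline{\pi_if}=\bar f$. In particular $\bar\pi_i=1$ and $\overline{\pi_2\times1}=\overline{\pi_2(\pi_2\times1)}=1$. Hence $\pi_1\tau=\pi_2$ and $\pi_1a=\pi_1\pi_1$.

By (1), $\tau\Delta=\Delta$ and $a\langle\Delta,1\rangle=\langle1,\Delta\rangle$. Naturality of $\tau$ and $a$ turns these into $\tau\langle f,g\rangle=\langle g,f\rangle$ and (2). Applying $\pi_1$ to the former gives the second half of (3). Applying it to (2) gives
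$$\overline{\langle f,g\rangle}=\pi_1\pi_1\langle\langle1,f\rangle,g\rangle=\bar f\,\bar g .$$
Taking domains in $\pi_1\langle f,g\rangle=f\bar g=\pi_2\langle g,f\rangle$ now gives $\bar f\,\bar g=\overline{f\bar g}=\bar g\,\bar f$. Finally, $\overline{gf}=\overline{gf\bar f}=\bar f\;\overline{gf}$. This proves (4).

### 4.2 For multivalued functions

Take as objects the sets built from $\mathbb N^{\mathbb N}$, or from $\{0,1\}^*$, by binary products and disjoint unions. Let $\alpha=2$ and exclude the empty family.

Let $\mathcal P$ consist of all partial multivalued functions. The composite $gf$ is defined at $x$ when $\emptyset\ne f(x)\subseteq\operatorname{dom}g$, and its value is then $\bigcup_{y\in f(x)}g(y)$. Let $f\preceq g$ mean that $\emptyset\ne g(x)\subseteq f(x)$ for all $x\in\operatorname{dom}f$. Let $\mathcal S$ consist of all restrictions of computable partial functions, under the usual codings. One may instead use continuous functions on Baire space, or polynomial-time functions on strings.

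Here $\langle f,g\rangle(x)=f(x)\times g(x)$, and $\bar f$ is the partial identity on $\operatorname{dom}f$. So (2)–(4) are immediate, and (1) holds because $\mathcal S$-maps are single-valued.

The meet $f\wedge g$ has value $f(x)\cup g(x)$ on $\operatorname{dom}f\cap\operatorname{dom}g$. The map $k(f\wedge g)h$ is defined exactly where both $kfh$ and $kgh$ are, and its value is the union of theirs. The same holds for products. Since $f\preceq g$ is equivalent to $f\wedge g=f$, this gives (O). Disjoint unions give (C), and the nowhere defined maps give (T).

The relation $f\le g$ now says that, for some $H,K\in\mathcal S$ and every $x\in\operatorname{dom}f$, we have $K(x)\in\operatorname{dom}g$ and $H(x,y)\in f(x)$ for all $y\in g(K(x))$. The theorem therefore covers Weihrauch reducibility, its continuous version, and computable and polynomial-time many-one reducibility of search problems.

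## 5. A second proof for the literal axioms

Copying is well known not to be natural for multivalued maps; see for example [5]. If $f(x)$ has two elements, then $\Delta f(x)$ has two elements while $\langle f,f\rangle(x)$ has four. So the examples of §4.2 are not literally moces, because [7] requires $\mathcal P$ itself to be a p-category. In fact that requirement excludes every nontrivial degree structure.

**Proposition.** *Assume (P), (O), (C), (T), and that $\Delta$ is natural on all of $\mathcal P$. Then all morphisms have the same degree.*

*Proof.* Let $f,g:X\to Y$ be parallel, and put $m=\iota_1\wedge\iota_2:X\to X+X$. Using (C) in each factor, define $T:(X+X)\times(X+X)\to Y$ by
$$T(\iota_i\times\iota_k)=\begin{cases}f\pi_1&\text{if } i=k,\\ g\pi_1&\text{if } i\ne k.\end{cases}$$
By (O) and naturality of $\Delta$ at $m$,
$$f\approx T\Delta\iota_1\wedge T\Delta\iota_2\approx T\Delta m=T\langle m,m\rangle\preceq T\langle\iota_1,\iota_2\rangle=g .$$
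So $\preceq$ holds between any two parallel maps. For arbitrary $f$ and $g$, (T) supplies $H,K\in\mathcal S$ such that $H\langle1,gK\rangle$ is parallel to $f$. Hence $f\le g$. ∎

All three parts of the theorem hold in a one-element order. The proposition is therefore a complete proof of the statement as printed in [7], independent of Section 3.

The collapse is a defect of the axioms rather than of Pauly's constructions. Requiring naturality of $\Delta$ only on $\mathcal S$ removes it, and Section 3 proves both the printed theorem and this nontrivial form of it.
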